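\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cdga}{\mathrm{cdga}}
\newcommand{\ecdga}{\epsilon\text{-}\mathrm{cdga}}
\newcommand{\salg}{\mathrm{sCAlg}}
\newcommand{\esalg}{S^{1}\text{-}\mathrm{sCAlg}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ho}{Ho}

\begin{document}

\title{\textbf{Circle actions, forms on simplices\\ and de Rham theory}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To\"en and Vezzosi proved that, over a $\Q$-algebra, simplicial commutative algebras with an action of $S^{1}=B\Z$ have the same homotopy theory as commutative dg-algebras with a square-zero derivation $\epsilon$ of degree $-1$, and that $S^{1}\otimes A$ corresponds to the de Rham algebra of $A$. We give a short proof, in which the equivalence is a single explicit functor. The group $B\Z$ consists of the $1$-forms $\theta$ with constant integer coefficients on the standard simplices, and it acts by $1+\theta\epsilon$ on closed forms with values in a dg-algebra. That this functor is an equivalence comes down to the formulas of Stokes and Fubini and to the Hochschild homology of $k[x]$. For a smooth algebra the comparison is a strictly equivariant morphism of simplicial algebras, which lifts the classical Hochschild--Kostant--Rosenberg (HKR) map.
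\end{abstract}

\section*{Introduction}

Let $k$ be a commutative $\Q$-algebra and $A$ a commutative $k$-algebra. The functions on the derived loop space of $\mathrm{Spec}\,A$ form the simplicial algebra $S^{1}\otimes A$. Rotation of loops makes it an object of the category $\esalg$ of simplicial commutative $k$-algebras with an action of $S^{1}=B\Z$. The differential forms on $\mathrm{Spec}\,A$ form the graded algebra $\epsilon(A)=\Sym_{A}(\Omega^{1}_{A/k}[1])$. The de Rham differential makes it an object of the category $\ecdga$ of commutative dg-algebras with a square-zero derivation of degree $-1$. The aim of this note is a direct proof of the following theorem of To\"en and Vezzosi \cite{tv}, in which $N$ denotes normalization.

\begin{thm}\label{ti}
There is an equivalence of derivators
$$\phi:\DD(\esalg)\longrightarrow\DD(\ecdga)$$
which is given by $N$ on underlying algebras. For simplicial commutative $k$-algebras $A$ there is a natural isomorphism $\phi(S^{1}\otimes^{\LL}A)\simeq\LL\epsilon(NA)$, and for smooth $k$-algebras $A$ there is a natural isomorphism
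$$\phi(S^{1}\otimes A)\simeq\epsilon(A).$$
\end{thm}

We shall obtain these statements for the underlying $\infty$-categories. They therefore hold for diagrams indexed by any small category $I$, naturally in $I$ (see Theorem \ref{t1}). As in \cite{tv}, a multiplicative HKR theorem follows. Our construction also tells which isomorphism is obtained in the smooth case.

\begin{cor}\label{ci}
For a separated $k$-scheme $X$, the sheaves of commutative $\mathcal{O}_{X}$-dg-algebras
$$\mathcal{O}_{X}\otimes^{\LL}_{\mathcal{O}_{X}\otimes^{\LL}_{k}\mathcal{O}_{X}}\mathcal{O}_{X}
\qquad\text{and}\qquad \Sym_{\mathcal{O}_{X}}(\LL_{X/k}[1])$$
are naturally equivalent. For a smooth algebra $A$, the last isomorphism of Theorem \ref{ti} is given on Hochschild chains by
$a_{0}\otimes\dots\otimes a_{n}\mapsto\frac{1}{n!}\,a_{0}\,da_{1}\cdots da_{n}$.
\end{cor}

The difficulty of the theorem lies in the construction of $\phi$. As To\"en and Vezzosi point out, $N$ itself does not do the job, because the operator that a circle action induces on normalized chains need not be a derivation. Their proof replaces circle actions by diagrams over an auxiliary category, embeds the bounded objects of both theories in unbounded $k[u]$-algebras, compares the images, and concludes with Postnikov towers. They leave open the existence of a direct construction. Ben-Zvi and Nadler \cite{bzn} gave a more conceptual argument, summarized in \cite[\S 1.1]{mrt}, which rests on the affinization $S^{1}\to B\mathbb{G}_{a}$ and on the formality of the cochains of the circle. Moulinos, Robalo and To\"en \cite{mrt} and Raksit \cite{ra} went beyond characteristic zero by means of a filtered circle. In these later approaches the cochains of the circle form a Hopf algebra up to coherent homotopy. To reach Theorem \ref{ti} from there, one identifies this Hopf algebra with its cohomology, and one compares coherent coactions with strict $\epsilon$-structures.

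Our strategy is to construct the inverse of $\phi$, for which there is a formula. Let $\Omega_{n}$ be the algebra of polynomial forms on the simplex $\Delta^{n}$. The group $(B\Z)_{n}$ is the group of $1$-forms $\theta=\sum m_{i}\,dt_{i}$ with $m_{i}\in\Z$. For $B\in\ecdga$ we put
$$T(B)_{n}=Z^{0}(\Omega_{n}\otimes B),\qquad \theta\cdot z=z+\theta\,\epsilon(z).$$
This operator is multiplicative because $\theta^{2}=0$, it preserves cocycles because $d\theta=0$, and it defines a group action because $\epsilon^{2}=0$. All these identities hold strictly, so there is no formality or rectification theorem to prove, and no use for Koszul duality or for stacks. Integration over simplices shows that $T$ is inverse to $N$ on underlying algebras. A formal argument then reduces the equivalence to a computation for the single algebra $k[x]$.

Several ingredients are borrowed. Without circle actions, the use of polynomial forms and integration to build a homotopy inverse $T$ of $N$ is due to Pridham \cite[Prop.\ 6.34]{pr}, in the line of Sullivan's theory \cite{bg}. That a square-zero odd derivation generates an action of the odd line is a familiar fact of supergeometry, recalled in \cite[\S 1.1]{bzn}, and our inclusion of $B\Z$ in the closed $1$-forms can be seen as a concrete form of the map $S^{1}\to B\mathbb{G}_{a}$ used there. The idea of matching $S^{1}\otimes^{\LL}-$ with $\LL\epsilon$ through their universal properties comes from \cite{tv}. What we have not found in the literature is the strict circle action on $T(B)$, and the proof to which it leads.

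\bigskip

\textbf{Notations:} The ring $k$ is any commutative $\Q$-algebra. Differentials have degree $+1$, and the Koszul sign rule is in force. We write $C(k)$ for the category of complexes of $k$-modules in degrees $\leq 0$, $\cdga$ for that of commutative algebras in $C(k)$, and $\salg$ for that of simplicial commutative $k$-algebras. They carry their usual combinatorial model structures. That of $\cdga$ is transferred from $C(k)$, where the fibrations are the maps surjective in degrees $<0$. That of $\salg$ is transferred from simplicial sets, and it is simplicial, with $(K\otimes A)_{n}=A_{n}^{\otimes K_{n}}$. The complex $NA$ is the quotient of the chain complex of $A$ by the degenerate simplices, with $A_{n}$ in degree $-n$. It is a cdga for the shuffle product.

For a model category $M$, we write $M_{\infty}$ for the $\infty$-category obtained by inverting the weak equivalences, and $\DD(M)$ for the derivator $I\mapsto\Ho(M^{I})$. A functor that preserves weak equivalences keeps its name after localization. We use the following standard facts, none of which involves the circle. The first is also taken as known in \cite{tv}.

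\begin{itemize}
\item[(A)] The functor $N:\salg_{\infty}\to\cdga_{\infty}$ is an equivalence. This goes back to Quillen \cite[p.\ 223]{qu}; see \cite[Thm.\ 4.29]{ep} and \cite{ta}.
\item[(B)] If $M$ is combinatorial, then $M_{\infty}$ is presentable, and the natural functor $(M^{I})_{\infty}\to\Fun(I,M_{\infty})$ is an equivalence for each small category $I$ \cite[1.3.4.22, 1.3.4.25]{ha}. The derived functors of a Quillen adjunction form an adjunction of $\infty$-categories \cite[1.5.1]{hin}.
\item[(C)] A functor between presentable $\infty$-categories has a right adjoint if and only if it preserves colimits \cite[5.5.2.9]{htt}.
\end{itemize}

\section{The two categories of algebras}

\begin{df}
An object of $\ecdga$ is a cdga $B$ with a $k$-linear map $\epsilon:B\to B$ of degree $-1$ such that
$$\epsilon^{2}=0,\qquad d\epsilon+\epsilon d=0,\qquad \epsilon(ab)=\epsilon(a)b+(-1)^{|a|}a\,\epsilon(b).$$
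An object of $\esalg$ is a simplicial commutative $k$-algebra $R$ with an action of each group $S^{1}_{n}$ on the $k$-algebra $R_{n}$, such that $S^{1}\times R\to R$ is a simplicial map. In both cases, morphisms preserve all the structure.
\end{df}

We denote by $U$ both forgetful functors $\ecdga\to\cdga$ and $\esalg\to\salg$. The second has the left adjoint $A\mapsto S^{1}\otimes A$, where $S^{1}$ permutes the tensor factors by translation. The first has the left adjoint
$$A\longmapsto\epsilon(A)=\Sym_{A}(\Omega^{1}_{A/k}[1]).$$
Indeed, this algebra is generated over $A$ by symbols $\epsilon a$ of degree $|a|-1$, subject only to $k$-linearity in $a$ and to the Leibniz rule, and its operators are given by $d(\epsilon a)=-\epsilon(da)$ and $\epsilon(\epsilon a)=0$. So a morphism $f:A\to UB$ extends uniquely, by $\epsilon a\mapsto\epsilon f(a)$. When $A$ is in degree $0$, the object $\epsilon(A)$ is the de Rham algebra, with $d=0$ and with $\epsilon$ the de Rham differential. We write $\iota$ for the unit of either adjunction.

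\begin{prop}\label{p1}
The categories $\ecdga$ and $\esalg$ have combinatorial model structures whose weak equivalences and fibrations are detected by $U$. On the associated $\infty$-categories, both functors $U$ are conservative and preserve colimits, and their left adjoints are $\LL\epsilon$ and $S^{1}\otimes^{\LL}-$.
\end{prop}

\textit{Proof:} Both categories are locally presentable, and $U$ preserves ordinary colimits. For $\esalg$, this holds because colimits are formed degreewise. For $\ecdga$, sifted colimits are formed in complexes, and finite coproducts are tensor products, with $\epsilon$ acting by the Leibniz rule.

Let $F$ be the left adjoint of $U$. Then $UF$ sends generating cofibrations to cofibrations, and likewise for trivial cofibrations. For $S^{1}\otimes-$, this holds because $\salg$ is a simplicial model category. In $\cdga$ the generators are of the form $\Sym(f)$, with $f$ a (trivial) cofibration of $C(k)$, and $UF\Sym(f)=\Sym(f\oplus f[1])$.

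Let $J$ be the set of generating trivial cofibrations. By the above, $U$ sends transfinite composites of pushouts of maps in $F(J)$ to weak equivalences. This is the condition under which Kan's transfer theorem \cite[11.3.2]{hir} provides the model structure, generated by the images under $F$ of the generators. The functor $U$ is right Quillen by construction, and left Quillen by the first two paragraphs. It also preserves and reflects weak equivalences. We conclude by (B). \hfill$\Box$

\section{From $\epsilon$-dg-algebras to $S^{1}$-equivariant simplicial algebras}

In this section we construct a strictly commutative square of functors
\begin{equation}\label{sq}
\vcenter{\xymatrix{
\ecdga\ar[r]^-{T}\ar[d]_-{U} & \esalg\ar[d]^-{U}\\
\cdga\ar[r]_-{T_{0}} & \salg}}
\end{equation}
and we show that its rows induce equivalences of $\infty$-categories.

\bigskip

\textbf{First step: the functor.} Let $\Omega_{n}$ be the dg-algebra of polynomial differential forms with rational coefficients on $\Delta^{n}$, in the barycentric coordinates $t_{0},\dots,t_{n}$. Pullback of forms makes $\Omega_{\bullet}$ a simplicial dg-algebra, the face $\partial_{i}$ being restriction to $t_{i}=0$. For a complex $B$ in degrees $\leq 0$, set
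$$T_{0}(B)_{n}=Z^{0}(\Omega_{n}\otimes_{\Q}B),$$
the cocycles of total degree $0$ for the total differential $D$. If $B$ is a cdga, then $T_{0}(B)\in\salg$. If $B$ is concentrated in degree $0$, then $T_{0}(B)$ is the constant simplicial object $B$.

Put $u_{i}=t_{i}+\dots+t_{n}$ for $1\leq i\leq n$, and consider the injection
$$S^{1}_{n}=\Z^{n}\longrightarrow\Omega^{1}_{n},\qquad (m_{1},\dots,m_{n})\longmapsto m_{1}du_{1}+\dots+m_{n}du_{n}.$$
The face $\partial_{0}$ kills $du_{1}$, the face $\partial_{n}$ kills $du_{n}$, an inner face $\partial_{i}$ identifies $du_{i}$ with $du_{i+1}$, and a degeneracy inserts a zero coefficient. These are the simplicial operators of $B\Z$. We may thus regard $S^{1}$ as a simplicial group of closed $1$-forms.

Let now $B\in\ecdga$. Extend $\epsilon$ to $\Omega_{n}\otimes B$ by $\epsilon(\omega\otimes b)=(-1)^{|\omega|}\omega\otimes\epsilon b$. This is again a square-zero derivation that anticommutes with $D$. For $\theta\in S^{1}_{n}$ and $z\in T_{0}(B)_{n}$, define
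$$\theta\cdot z=z+\theta\,\epsilon z.$$
Using in turn $d\theta=0$, $\theta^{2}=0$ and $\epsilon^{2}=0$, we find
\begin{align*}
D(\theta\cdot z)&=Dz+\theta\,\epsilon Dz=0,\\
(\theta\cdot z)(\theta\cdot w)&=zw+\theta\,\big((\epsilon z)w+z\,\epsilon w\big)=\theta\cdot(zw),\\
\theta'\cdot(\theta\cdot z)&=z+(\theta+\theta')\,\epsilon z-\theta'\theta\,\epsilon^{2}z=(\theta+\theta')\cdot z.
\end{align*}
The operation is $k$-linear, fixes $1$, and is compatible with pullback of forms. Hence it makes $T_{0}(UB)$ an object $T(B)$ of $\esalg$, functorially in $B$. This gives the square (\ref{sq}).

\bigskip

\textbf{Second step: integration.} Orient $\Delta^{n}$ by $dt_{1}\cdots dt_{n}=du_{1}\cdots du_{n}$. An element $z\in T_{0}(B)_{n}$ has components $z_{p}\in\Omega^{p}_{n}\otimes B^{-p}$, for $0\leq p\leq n$. Put
$$\rho(z)=c_{n}\int_{\Delta^{n}}z_{n}\ \in B^{-n},\qquad c_{n}=(-1)^{n(n-1)/2}.$$
A degenerate $z$ is pulled back from $\Delta^{n-1}$, so it has $z_{n}=0$. Thus $\rho$ is defined on $NT_{0}(B)$.

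\begin{prop}\label{p2}
For every cdga $B$, the natural map $\rho:NT_{0}(B)\to B$ is a quasi-isomorphism of cdgas.
\end{prop}

\textit{Proof:} The equation $Dz=0$ gives $(d\otimes 1)z_{n-1}=(-1)^{n-1}(1\otimes d)z_{n}$, where $1\otimes d$ means $\omega\otimes b\mapsto\omega\otimes db$. Since $c_{n}=(-1)^{n-1}c_{n-1}$, Stokes' formula shows that
$$\rho\Big(\sum_{i}(-1)^{i}\partial_{i}z\Big)=c_{n-1}\int_{\Delta^{n}}(d\otimes 1)z_{n-1}=d\rho(z).$$
The shuffle product of $z\in T_{0}(B)_{p}$ and $w\in T_{0}(B)_{q}$ is
$$z*w=\sum_{\sigma}\mathrm{sgn}(\sigma)\,\sigma^{*}(\mathrm{pr}_{1}^{*}z\;\mathrm{pr}_{2}^{*}w).$$
Here $\sigma:\Delta^{p+q}\to\Delta^{p}\times\Delta^{q}$ runs over the top simplices of the standard triangulation of the product, and $\mathrm{sgn}(\sigma)$ compares the orientations. Fubini's formula gives
$$\rho(z*w)=c_{p+q}\int_{\Delta^{p}\times\Delta^{q}}\mathrm{pr}_{1}^{*}z_{p}\;\mathrm{pr}_{2}^{*}w_{q}
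=c_{p+q}(-1)^{pq}\int_{\Delta^{p}}z_{p}\int_{\Delta^{q}}w_{q}=\rho(z)\rho(w).$$
The sign $(-1)^{pq}$ comes from moving a $q$-form past an element of $B^{-p}$, and $c_{p+q}(-1)^{pq}=c_{p}c_{q}$. As $\rho(1)=1$, the map $\rho$ is a morphism of cdgas.

That $\rho$ is a quasi-isomorphism is a statement about complexes of $\Q$-vector spaces. We recall the classical argument (see \cite{bg,ca}, and \cite[\S 3]{ge} for the contraction below). Such a complex, in degrees $\leq 0$, is a direct sum of copies of $\Q[p]$ and of the cone $E_{p}$ of the identity of $\Q[p]$, for $p\geq 0$. As $NT_{0}$ preserves direct sums, it suffices to treat these two cases.

The map $z\mapsto z_{p}$ identifies $T_{0}(E_{p})$ with $\Omega^{p}_{\bullet}$, and we claim that this simplicial group is acyclic. Let $\omega\in\Omega^{p}_{n}$ have all its faces zero. For $0\leq j\leq n$, let $r_{j}:\Delta^{n+1}\to\Delta^{n}$ be the affine map that fixes the vertices $0,\dots,n$ and sends $n+1$ to $j$, and put $\eta=\sum_{j=0}^{n}t_{j}\,r_{j}^{*}\omega$. Then $\partial_{n+1}\eta=\omega$. For $i\leq n$ we have $\partial_{i}\eta=0$, because $r_{j}$ maps the face $t_{i}=0$ into the face $t_{i}=0$ when $j\neq i$. This proves the claim, and settles the case of $E_{p}$.

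Finally, $T_{0}$ sends the exact sequence $0\to\Q[p]\to E_{p}\to\Q[p+1]\to 0$ to
$$0\longrightarrow Z^{p}\Omega_{\bullet}\longrightarrow\Omega^{p}_{\bullet}\xrightarrow{\ \pm d\ }Z^{p+1}\Omega_{\bullet}\longrightarrow 0,$$
which is exact by the Poincar\'e lemma for polynomial forms. For $\Q[0]$ the map $\rho$ is the identity. The case of $\Q[p]$ follows by induction from the long exact sequences. \hfill$\Box$

\bigskip

It follows that $T_{0}$ and $T$ preserve weak equivalences. By (A), the functor $T_{0}:\cdga_{\infty}\to\salg_{\infty}$ is an equivalence, inverse to $N$.

\bigskip

\textbf{Third step: the comparison map.} Let $A$ be an ordinary commutative $k$-algebra. By adjunction, the morphism $T_{0}(\iota):A=T_{0}(A)\to UT\epsilon(A)$ extends to a natural equivariant morphism
$$\chi_{A}:S^{1}\otimes A\longrightarrow T\epsilon(A),\qquad
\bigotimes_{\theta\in S^{1}_{n}}a_{\theta}\longmapsto\prod_{\theta\in S^{1}_{n}}(a_{\theta}+\theta\,\epsilon a_{\theta}),$$
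where all but finitely many $a_{\theta}$ are equal to $1$.

\begin{prop}\label{p3}
If $A$ is smooth over $k$, then $\chi_{A}$ is a weak equivalence.
\end{prop}

\textit{Proof:} Let $Q\to A$ be a cofibrant replacement in $\salg$. Since $A$ and the $Q_{n}$ are flat, $Q^{\otimes E}\to A^{\otimes E}$ is a weak equivalence for every finite set $E$, hence for every set $E$ by filtered colimits. Taking diagonals, $K\otimes Q\to K\otimes A$ is a weak equivalence for every simplicial set $K$. So $K\mapsto K\otimes A$ preserves weak equivalences.

The $1$-simplex $du_{1}$ generates a simplicial subset $C\cong\Delta^{1}/\partial\Delta^{1}$ of $S^{1}$, with $C_{n}=\{0,du_{1},\dots,du_{n}\}$. The inclusion is a weak equivalence, and $N(C\otimes A)$ is the normalized Hochschild complex of $A$. By Proposition \ref{p2}, it is enough to prove that the morphism of cdgas
$$\pi:N(C\otimes A)\longrightarrow N(S^{1}\otimes A)\xrightarrow{N\chi_{A}}NT\epsilon(A)\xrightarrow{\ \rho\ }\epsilon(A)$$
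is a quasi-isomorphism. The top component of $a_{0}\prod_{i=1}^{n}(a_{i}+du_{i}\,\epsilon a_{i})$ is $c_{n}\,du_{1}\cdots du_{n}\otimes a_{0}\,\epsilon a_{1}\cdots\epsilon a_{n}$, and $\Delta^{n}$ has volume $1/n!$. Therefore
\begin{equation}\label{hkr}
\pi(a_{0}\otimes\dots\otimes a_{n})=\frac{1}{n!}\,a_{0}\,\epsilon a_{1}\cdots\epsilon a_{n}.
\end{equation}

We finish with the Koszul computation of \cite{hkr} (see also \cite[\S 3.4]{lo}). By flatness, the homology algebra of $N(C\otimes A)$ is $H_{*}=\Tor_{*}^{A\otimes A}(A,A)$. We have $H_{0}=A$, and $H_{1}$ is the quotient of $A\otimes A$ by the relations $a\otimes bc=ab\otimes c+ac\otimes b$. By (\ref{hkr}), $\pi$ induces isomorphisms $H_{0}\cong A$ and $H_{1}\cong\Omega^{1}_{A/k}$. Since $A$ is smooth, the kernel of $A\otimes A\to A$ is locally generated by a regular sequence \cite[Tag 067R]{st}. The Koszul algebra of such a sequence is a free resolution of $A$, and after tensoring with $A$ it becomes an exterior algebra with zero differential. Hence $\Lambda^{*}_{A}H_{1}\to H_{*}$ is an isomorphism. As $\pi$ is multiplicative and $\epsilon(A)$ is the exterior algebra on $\Omega^{1}_{A/k}$, the map $\pi$ is a quasi-isomorphism. \hfill$\Box$

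\bigskip

\textbf{Fourth step: the equivalence.} Here Proposition \ref{p3} is needed only for $P=k[x]$, where the regular sequence is the single element $x\otimes 1-1\otimes x$.

\begin{prop}\label{p4}
The functor $T:\ecdga_{\infty}\to\esalg_{\infty}$ is an equivalence.
\end{prop}

\textit{Proof:} We work in the $\infty$-categories throughout. In (\ref{sq}), the functor $T_{0}$ is an equivalence, and the functors $U$ are conservative and preserve colimits. So $T$ preserves colimits, and by (B) and (C) it has a right adjoint $\phi$.

The algebra $P$ is cofibrant both in $\cdga$ and in $\salg$. For $B\in\ecdga_{\infty}$ and $R\in\esalg_{\infty}$, restriction along $\iota$ and Proposition \ref{p3} give natural equivalences
\begin{align}
\Map(\epsilon(P),B)&\simeq\Map(P,UB)\simeq\Map(P,T_{0}UB),\label{e1}\\
\Map(T\epsilon(P),R)&\simeq\Map(S^{1}\otimes P,R)\simeq\Map(P,UR).\label{e2}
\end{align}
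On $\salg_{\infty}$, the functor $\Map(P,-)$ takes an algebra to its underlying space, and so it is conservative. By (\ref{e1}), the functor $\Map(\epsilon(P),-)$ is conservative. The left side of (\ref{e2}) is $\Map(\epsilon(P),\phi R)$, so $\phi$ is conservative as well.

Now take $R=TB$. Since $UT=T_{0}U$ and $U\chi_{P}\circ\iota=T_{0}(\iota)$, the composite of
$$T:\Map(\epsilon(P),B)\longrightarrow\Map(T\epsilon(P),TB)$$
with (\ref{e2}) is (\ref{e1}). This map is therefore an equivalence. By adjunction it is the image under $\Map(\epsilon(P),-)$ of the unit $B\to\phi TB$, so the unit is an equivalence. By the triangle identity, $\phi$ sends the counit $T\phi R\to R$ to an equivalence. As $\phi$ is conservative, the counit is an equivalence too. \hfill$\Box$

\section{The comparison theorem and the HKR isomorphism}

Let $\phi$ be the inverse of $T$ given by Proposition \ref{p4}. By (B), the derivator $\DD(M)$ is $I\mapsto\Ho\Fun(I,M_{\infty})$ for each of our four model categories. Thus functors between the $\infty$-categories induce morphisms of derivators, and natural equivalences induce isomorphisms between these morphisms. Here is the precise form of Theorem \ref{ti}.

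\begin{thm}\label{t1}
\begin{enumerate}
\item The morphism $\phi:\DD(\esalg)\to\DD(\ecdga)$ is an equivalence of derivators, and $U\phi\simeq NU$.
\item The morphisms $A\mapsto\phi(S^{1}\otimes^{\LL}A)$ and $A\mapsto\LL\epsilon(NA)$, from $\DD(\salg)$ to $\DD(\ecdga)$, are isomorphic.
\item For each small category $I$ and each $I$-diagram $A$ of smooth $k$-algebras, there is an isomorphism $\phi(S^{1}\otimes A)\simeq\epsilon(A)$ in $\Ho(\ecdga^{I})$, natural in $A$ and in $I$.
\end{enumerate}
\end{thm}

\textit{Proof:} (1) The first assertion is Proposition \ref{p4}. The second is given by the equivalences
\begin{equation}\label{h}
U\phi\xleftarrow{\ \rho\ }NT_{0}U\phi=NUT\phi\longrightarrow NU,
\end{equation}
the last of which is the counit.

(2) The functors $T$ and $T_{0}$ have their inverses $\phi$ and $N$ as left adjoints. By Proposition \ref{p1}, the functors $\phi\circ(S^{1}\otimes^{\LL}-)$ and $\LL\epsilon\circ N$ are then left adjoint to $UT$ and to $T_{0}U$ respectively. Since $UT=T_{0}U$, they are equivalent, compatibly with the units of the adjunctions.

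(3) The morphism $\chi_{A}$ is strictly natural in $A$. It therefore defines a morphism of $I$-diagrams, which commutes with change of $I$ and is a weak equivalence by Proposition \ref{p3}. The isomorphism we want is
$$\phi(S^{1}\otimes A)\xrightarrow{\ \phi(\chi_{A})\ }\phi T\epsilon(A)\simeq\epsilon(A).$$
\hfill$\Box$

\bigskip

\textit{Proof of Corollary \ref{ci}:} The first assertion is deduced as in \cite{tv}. For a commutative $k$-algebra $A$, parts (1) and (2) give a natural equivalence $N(S^{1}\otimes^{\LL}A)\simeq U\LL\epsilon(A)$ of cdgas under $A$. The circle is the homotopy pushout of $*\leftarrow *\sqcup *\to *$, so the left side is $A\otimes^{\LL}_{A\otimes^{\LL}_{k}A}A$. The right side is $\Sym_{Q}(\Omega^{1}_{Q/k}[1])$ for a cofibrant cdga $Q$ resolving $A$. This is the derived symmetric algebra on $\LL_{A/k}[1]$, because in characteristic zero $A\otimes_{Q}\Omega^{1}_{Q/k}$ represents the cotangent complex \cite[\S 9]{qu2}. It remains to apply this to the diagram $V\mapsto\mathcal{O}_{X}(V)$ on the affine open subsets of $X$, and to sheafify.

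For the second assertion, evaluate (\ref{h}) on an object $TB$ and identify $\phi TB$ with $B$ by the unit. By the triangle identity and the naturality of $\rho$, the resulting equivalence $NUTB\simeq UB$ is $\rho$. Hence the morphism of cdgas underlying the isomorphism of (3) is $\rho\circ N\chi_{A}$. Its restriction to the Hochschild complex is given by (\ref{hkr}). \hfill$\Box$

\end{document}
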